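\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{stmaryrd}
\usepackage{float}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\mon}{\mathsf{mon}}
\newcommand{\hmg}{\mathsf{hom}}
\newcommand{\cvx}{\mathsf{cvx}}
\newcommand{\sbl}{\mathsf{sub}}
\newcommand{\lin}{\mathsf{lin}}
\newcommand{\LL}{\mathsf{L}}

\begin{document}
\title{Lyndon Interpolation for Riesz Modal Logic and Other Real-valued Modal Logics}
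\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that Riesz modal logic, the real-valued modal logic of Markov processes, has Craig interpolation and even Lyndon interpolation. The interpolants are exact. For rational scalars they can be computed in exponential time, and exponential size is unavoidable. The method also applies to the logics of sublinear, convex, positively homogeneous and merely monotone modalities, and to all their combinations. Among these logics, uniform interpolation is completely determined: it holds, in its Lyndon form, if no modality is required to be convex, and fails otherwise. Further consequences are that monotone formulas have positive equivalents, that rational {\L}ukasiewicz logic with an expectation modality has Lyndon interpolation, and that modal Riesz spaces have superamalgamation. Finally, Craig interpolation is shown to fail over introspective Markov chains and over Kripke frames.
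\\

\noindent\textbf{keywords.} real-valued modal logics, probabilistic logics, Riesz spaces, Craig interpolation, Lyndon interpolation, uniform interpolation.
\end{abstract}

\section{Introduction}

When formulas take real values, the role of a valid implication is played by a valid inequality $\phi\leq\psi$. Craig interpolation (CIP) then asks for a formula $\theta$ in the common variables with $\phi\leq\theta\leq\psi$. Lyndon interpolation (LIP) also respects the polarities of the variables, and the uniform versions (UIP and ULIP) ask for one $\theta$ that serves all $\psi$ in a given vocabulary. The two-valued modal logics $\mathsf{K}$ and $\mathsf{M}$ have the strongest of these properties \cite{Kurahashi,AIJ}. With real values even the weakest is fragile. {\L}ukasiewicz logic lacks CIP, and regains it when division by integers is added \cite{BaazVeith}.\\

The subject of this paper is interpolation for real-valued \emph{modal} logics. The use of real values for reasoning about probabilistic systems goes back to Kozen \cite{Kozen}. A basic system in this tradition is the \emph{Riesz modal logic} of Furber, Mardare and Mio \cite{FMM}. Its connectives are addition, scalar multiplication, maximum and minimum, and its modality is the expected value after one step of a Markov process. It interprets the modal logic underlying the {\L}ukasiewicz $\mu$-calculus, which in turn can express probabilistic CTL \cite{MioSimpson}. Its algebras are the \emph{modal Riesz spaces}, for which Lucas and Mio \cite{LucasMio} gave a cut-free hypersequent calculus and a decision procedure. Weaker modalities arise just as naturally. Markov decision processes give upper expectations, which are only sublinear \cite{Mio}. Convex risk measures \cite{FollmerSchied} need not be homogeneous, and the value of one round of a stochastic game need not be convex.\\

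Several interpolation theorems for real values are known. Without modalities, piecewise linear quantities have strongest and weakest interpolants \cite{BaazVeith,BKO}. For continuous first-order logic, Keisler \cite{Keisler} proved analogues of Craig's theorem that allow an arbitrarily small error. The closest modal result is the recent theorem of Gebhart, Schr\"oder and Wild \cite{GSW} that non-expansive fuzzy modal logic has uniform interpolation. That logic cannot add truth values. To our knowledge, it has remained open whether Riesz modal logic, or any of the weaker systems just mentioned, has CIP.\\

We answer this question, and settle the stronger properties as well. The results are summarized in Figure~\ref{FigResults}. The positive ones hold for any number of modalities of the listed kinds, and the interpolant uses only the common modalities. We also show that interpolants can be computed in exponential time, and that in Riesz modal logic they may need exponentially many distinct subformulas.

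\begin{figure}[H]
\centering
\begin{tabular}{l|cccc}
modality & CIP & LIP & UIP & ULIP\\ \hline
monotone & yes & yes & yes & yes\\
positively homogeneous & yes & yes & yes & yes\\
convex & yes & yes & no & no\\
sublinear (upper expectation) & yes & yes & no & no\\
linear (Riesz modal logic) & yes & yes & no & no\\ \hline
introspective expectation & \multicolumn{4}{c}{no CIP}\\
maximum over successors & \multicolumn{4}{c}{no CIP}
\end{tabular}
\caption{Summary of the results}
\label{FigResults}
\end{figure}

The main tool is a notion of proof, called a certificate, such that all certificates for linear combinations of given formulas are the solutions of one finite linear system. Certificates exist because models can be mixed. This allows a separation argument to remove the lattice connectives, one modal layer at a time. Some ingredients are familiar. Reading an interpolant off a nonnegative combination of inequalities is standard in linear arithmetic \cite{Pudlak,McMillan}, and the reduction to one modal layer is standard in coalgebraic logic \cite{SSP}. The functional built in Lemma~\ref{OneStep} is a variant of Walley's natural extension \cite{Walley}. For ULIP we treat the modal rules apart from the propositional ones, and place recursively computed interpolants under the modality, as Akbar Tabatabai, Iemhoff and Jalali \cite{AIJ} do for $\mathsf{M}$. Recursions of this sort originate with Pitts \cite{Pitts}.\\

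Section~\ref{Preliminaries} introduces the logics and their modal rules. Section~\ref{Certificates} proves that certificates are sound and complete. The positive results and their consequences are in Section~\ref{Positive}. Section~\ref{Negative} contains the failures of UIP and CIP and the lower bound on size.

\section{Preliminaries}\label{Preliminaries}

Fix a subfield $\F$ of $\R$, the main cases being $\Q$ and $\R$, and a nonempty set of \emph{labels}. \emph{Formulas} are given by
\[
\phi ::= x \mid 1 \mid c\phi \mid \phi+\phi \mid \phi\sqcup\phi \mid \phi\sqcap\phi \mid \Box_a\phi ,
\]
where $x$ is a variable, $c\in\F$ and $a$ is a label. We write $c$ for $c1$, $-\phi$ for $(-1)\phi$, $|\phi|$ for $\phi\sqcup-\phi$, and $\widehat{\phi}$ for the \emph{truncation} $(\phi\sqcup 0)\sqcap 1$. The \emph{depth} of a formula is its greatest nesting of boxes. Its \emph{size} is its number of symbols, with rational scalars written in binary.

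\begin{definition}
A \emph{signature} is a set of labels and signed variables $x^+$, $x^-$. The signature $\overline{\Sigma}$ results from $\Sigma$ by reversing all signs. Define $\sig(\phi)$ by:
\begin{itemize}
\item $\sig(x)=\{x^+\}$ and $\sig(1)=\varnothing$,
\item $\sig(c\phi)=\sig(\phi)$ if $c\geq 0$, and $\sig(c\phi)=\overline{\sig(\phi)}$ if $c<0$,
\item $\sig(\phi\circ\psi)=\sig(\phi)\cup\sig(\psi)$, for $\circ\in\{+,\sqcup,\sqcap\}$,
\item $\sig(\Box_a\phi)=\sig(\phi)\cup\{a\}$.
\end{itemize}
We call $\phi$ a \emph{$\Sigma$-formula} if $\sig(\phi)\subseteq\Sigma$.
\end{definition}

A \emph{model} consists of a finite nonempty set $W$ of states, a function $\sem{x}\in\R^W$ for each variable $x$, and a functional $N_{a,w}:\R^W\to\R$ for each label $a$ and state $w$. The value $\sem{\phi}\in\R^W$ is computed pointwise, with $\sqcup$ as maximum and $\sqcap$ as minimum, except that
\[
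\sem{\Box_a\phi}(w)=N_{a,w}(\sem{\phi}).
\]
A \emph{logic} is specified by a class of models. An inequality is \emph{valid}, written $\models\phi\leq\psi$, if it holds at all states of all these models. In that case $\psi$ is an \emph{upper bound} of $\phi$. In statements about validity we also allow linear combinations with arbitrary real coefficients.

\begin{definition}
A logic has
\begin{description}
\item[CIP] if whenever $\models\phi\leq\psi$, there is a $\theta$ with $\models\phi\leq\theta\leq\psi$ all of whose variables occur in both $\phi$ and $\psi$,
\item[LIP] if $\theta$ can be chosen with $\sig(\theta)\subseteq\sig(\phi)\cap\sig(\psi)$,
\item[UIP] if for every variable $x$, every formula with an $x$-free upper bound has a least $x$-free upper bound,
\item[ULIP] if for every signature $\Sigma$, every $\phi$ that has an upper bound among the $\Sigma$-formulas has a least such bound $\theta$, with $\sig(\theta)\subseteq\Sigma\cap\sig(\phi)$.
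\end{description}
\end{definition}

\begin{remark}
The proviso in the last two clauses is needed because the formula $x$ has no $x$-free upper bound. The corresponding statements about greatest lower bounds follow by passing to $-\phi$ and $\overline{\Sigma}$. Clearly ULIP implies UIP and LIP, and LIP implies CIP.
\end{remark}

\subsection{Basic real-valued modal logics}

A \emph{Riesz space} over $\F$ is an $\F$-vector space with a lattice order that is preserved by translations and by nonnegative scalars. Its lattice is distributive, and addition and nonnegative scalars distribute over both lattice operations. Let $\Delta$ be $\R$ or $\Rp$. Consider the following conditions on a map $N$ between Riesz spaces, each with a distinguished element $1\geq 0$:
\begin{description}
\item[$(B)$] $N0=0$, $N$ is monotone, and $N(u+d)\leq Nu+d$ for all scalars $d\in\Delta$,
\item[$(H)$] $N(tu)=tNu$ for all scalars $t\geq0$,
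\item[$(C)$] $N(tu+(1-t)v)\leq tNu+(1-t)Nv$ for all scalars $0\leq t\leq1$,
\item[$(L)$] $N$ is linear.
\end{description}
A \emph{type} consists of a choice of $\Delta$ and one of the five \emph{kinds} of Figure~\ref{FigKinds}.

\begin{figure}[H]
\centering
\begin{tabular}{lll}
$\mon=(B)$ & $\hmg=(B)+(H)$ & $\cvx=(B)+(C)$\\[1ex]
$\sbl=(B)+(H)+(C)$ & $\lin=(B)+(L)$ &
\end{tabular}
\caption{The kinds of modalities}
\label{FigKinds}
\end{figure}

\begin{definition}
A \emph{basic logic} $\LL$ assigns a type to each label $a$. We write $\Delta_a$ for the set $\Delta$ of that type. The models of $\LL$ are those in which every $N_{a,w}$ has the type of $a$, with real scalars. An \emph{$\LL$-algebra} is a Riesz space over $\F$ with an element $1\geq0$ and, for each $a$, an operator $\Box_a$ of the type of $a$. We write $\vdash\phi\leq\psi$ if the inequality holds in all $\LL$-algebras.
\end{definition}

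The functionals of kind $\lin$ are the expectations under probability distributions if $\Delta=\R$, and under subprobability distributions if $\Delta=\Rp$. The former satisfy the conditions of all ten types. \emph{Riesz modal logic}, with propositional variables, is the basic logic with one label, of kind $\lin$ and with $\Delta=\Rp$. For $\F=\R$ its algebras are the modal Riesz spaces of \cite{FMM,LucasMio}.

Every model of $\LL$ makes $\R^W$ an $\LL$-algebra, so $\vdash$ implies $\models$. The converse is part of Theorem~\ref{CertThm}. Hence nothing changes if one also admits infinite models, such as Markov processes with bounded measurable valuations.

\subsection{Modal rules}

The \emph{modal rule} for a label $a$ is
\[
\frac{\sum_j\alpha_jf_j-\sum_k\beta_kg_k\leq d}{\sum_j\alpha_j\Box_af_j-\sum_k\beta_k\Box_ag_k\leq d}
\]
where $d\in\Delta_a$, the \emph{weights} $\alpha_j$ and $\beta_k$ are nonnegative, and the restrictions of Figure~\ref{FigRules} hold. The $f_j$ are its \emph{positive terms} and the $g_k$ its \emph{negative terms}. For Riesz modal logic this is a form of the modal rule of \cite{LucasMio}.

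\begin{figure}[H]
\centering
\begin{tabular}{c|ccc}
kind & positive terms & negative terms & if both sorts are present\\ \hline
$\mon$ & at most one & at most one & $\beta=\alpha$\\
$\hmg$ & at most one & at most one & \\
$\cvx$ & at most one & any number & $\sum_k\beta_k\leq\alpha$\\
$\sbl$ & at most one & any number & \\
$\lin$ & any number & any number &
\end{tabular}
\caption{Restrictions on the modal rule}
\label{FigRules}
\end{figure}

For a finite set $K$ and each kind other than $\lin$, define a set $\Omega\subseteq\Rp^K$. For $\mon$ it consists of $0$ and the unit vectors, and for $\hmg$ of their nonnegative multiples. For $\cvx$ it consists of the vectors with sum at most $1$, and for $\sbl$ it is all of $\Rp^K$.

\begin{lemma}\label{RuleSound}
If the premise of an instance of the modal rule, with scalars in $\F$, holds in an $\LL$-algebra, then so does its conclusion.
\end{lemma}
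\begin{proof}
For $\lin$, apply $\Box_a$ to the premise and use $\Box_ad\leq d$. For the other kinds, the axioms give $\Box_a(\sum_k\rho_kg_k)\leq\sum_k\rho_k\Box_ag_k$ for $\rho\in\Omega$. By $(B)$, for $\rho\in\Omega$ and $d\in\Delta_a$,
\begin{equation}\label{EqRule}
\textstyle f\leq d+\sum_k\rho_kg_k\quad\text{implies}\quad\Box_af\leq d+\sum_k\rho_k\Box_ag_k.
\end{equation}
An instance with a positive term of weight $\alpha>0$ becomes \eqref{EqRule} after division by $\alpha$. Any other instance with $\sum_k\beta_k>0$ becomes \eqref{EqRule}, with $f=0$, after division by this sum. If all weights vanish, premise and conclusion coincide.
\end{proof}

\subsection{Linear inequalities}

A \emph{polyhedron over $\F$} is the set of real solutions of a finite system of non-strict linear inequalities with coefficients in $\F$. We use four standard facts. The third is from \cite{FGH}, and the others can be found in \cite{Schrijver}.
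\begin{description}
\item[(P1)] A projection of a polyhedron over $\F$ is a polyhedron over $\F$. A nonempty polyhedron over $\F$ has the form $\operatorname{conv}(E)+\operatorname{cone}(Y)$, for finite sets $E$ and $Y$ of vectors with entries in $\F$.
\item[(P2)] If a point lies outside a polyhedral cone, some linear function is positive at the point and nonpositive on the cone.
\item[(P3)] If the minimum of finitely many affine functions is at most $c$ everywhere on a nonempty convex set, then so is some fixed convex combination of them. The set need not be closed.
\item[(P4)] A rational solution of a solvable rational system of linear inequalities can be found in polynomial time.
\end{description}

\section{Certificates for Basic Real-valued Modal Logics}\label{Certificates}

In this section $\LL$ is any basic logic. We show that each valid inequality has a proof that alternates between taking linear combinations and applying the modal rules. Three lemmas prepare for this.

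An \emph{atom} of $\phi$ is an occurrence $j$ of a variable $x$, or of a formula $\Box_af_j$, outside the scope of all boxes. Its sign $\eps_j$ is $-1$ if it lies under an odd number of negative scalars, and $+1$ otherwise. We write $A_j$ for $\eps_jx$ or $\eps_j\Box_af_j$, respectively. In the second case the atom is \emph{boxed}, and $\eps_jf_j$ is its \emph{argument}. Note that $\sig(A_j)\subseteq\sig(\phi)$.

\begin{lemma}\label{NormalForm}
For each $\phi$ of size $m$ there are nonempty sets $S$ and $T$, with at most $2^m$ elements each, such that
\[
\vdash\phi=\bigsqcup_{s\in S}\phi^s,\qquad\text{where}\quad\phi^s=\bigsqcap_{t\in T}\phi[s,t],
\]
and each $\phi[s,t]$ is a constant plus a nonnegative combination of the $A_j$.
\end{lemma}
\begin{proof}
Push the minus signs down to the atoms and constants, exchanging $\sqcup$ and $\sqcap$ on the way. Let $S$ consist of all ways to select one argument of every $\sqcup$ outside the boxes, and define $T$ likewise for $\sqcap$. Obtain $\phi[s,t]$ by keeping only the selected arguments and multiplying out. The equation follows from the distributive laws by induction on the formula.
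\end{proof}

The next lemma says that models can be mixed.

\begin{lemma}\label{Mixing}
\begin{description}
\item[$(i)$] Take a model of $\LL$ on $W$, reals $v_x$, and for each label $a$ a functional $N_a$ on $\R^W$ of the type of $a$. Then some model of $\LL$ has a state at which each $x$ has value $v_x$ and each $\Box_af$ has value $N_a(\sem{f})$, with $\sem{f}$ computed in the given model.
\item[$(ii)$] For finitely many atoms $j$, the vectors $(\sem{A_j}(w))_j$, taken over all states $w$ of all models of $\LL$, form a convex set.
\end{description}
\end{lemma}
\begin{proof}
If $W\subseteq W'$, a functional on $\R^W$ gives one of the same type on $\R^{W'}$ by restriction of the argument. So we can form disjoint unions of models and add states, without changing any values at the old states. For $(i)$, add one state with the given data. For $(ii)$, we may assume that the two states to be mixed lie in one model. Each type is closed under convex combinations of functionals. Apply $(i)$ to the convex combination of the valuations and functionals of the two states.
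\end{proof}

Let $\Gamma=(\phi_1,\dots,\phi_n)$ be a list of formulas. Its atoms form the disjoint union of the atoms of the $\phi_i$. Let $P_a$ and $K_a$ be the sets of its boxed atoms with label $a$ that have positive and negative sign, respectively.

\begin{definition}
The \emph{shapes} for $a$ are the nonempty sets among the following, where $j\in P_a$ and $k\in K_a$:
\begin{itemize}
\item $\{j\}$, $\{k\}$ and $\{j,k\}$, for the kinds $\mon$ and $\hmg$,
\item $K_a$ and $\{j\}\cup K_a$, for the kinds $\cvx$ and $\sbl$,
\item $P_a\cup K_a$, for the kind $\lin$.
\end{itemize}
A \emph{weighting} of a shape $\sigma$ is a pair $(\gamma^\sigma,d^\sigma)\in\Rp^\sigma\times\Delta_a$ that obeys the last column of Figure~\ref{FigRules}. It determines the instance of the modal rule with premise $\sum_{j\in\sigma}\gamma^\sigma_j\eps_jf_j\leq d^\sigma$ and conclusion $\sum_{j\in\sigma}\gamma^\sigma_jA_j\leq d^\sigma$. We put $\gamma^\sigma_j=0$ for $j\notin\sigma$.
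\end{definition}

\begin{lemma}\label{OneStep}
Let $J=P_a\cup K_a$ be nonempty, $\gamma\in\Rp^J$ and $c\in\R$. Suppose that
\[
\textstyle\sum_{j\in J}\gamma_j\eps_jN(\sem{f_j})\leq c
\]
for every model of $\LL$ and every functional $N$ of the type of $a$ on it. Then the shapes for $a$ have weightings with valid premises such that $\sum_\sigma\gamma^\sigma=\gamma$ and $\sum_\sigma d^\sigma\leq c$.
\end{lemma}
\begin{proof}
For $\lin$, give the only shape the weighting $(\gamma,c)$. Its premise is valid, since $N$ may be evaluation at any state. If $\Delta_a=\Rp$, then $N=0$ shows that $c\in\Delta_a$.

Now consider the other kinds. For a model $M$, let $U_M$ be the set of families of weightings that satisfy the two sum conditions and whose premises hold throughout $M$. This set is closed. It is also bounded: we have $0\leq\gamma^\sigma\leq\gamma$, the premises bound each $d^\sigma$ from below, and then $\sum_\sigma d^\sigma\leq c$ bounds each from above. For a disjoint union of models, the set is the intersection of the sets of the parts. By compactness it suffices to show that each $U_M$ is nonempty.

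Suppose $U_M=\varnothing$. Let $Z$ consist of the pairs $(\sum_\sigma\gamma^\sigma,c')$ with $c'\geq\sum_\sigma d^\sigma$, taken over all families of weightings whose premises hold in $M$. As $M$ is finite, $Z$ is a polyhedral cone, and $(\gamma,c)\notin Z$. By (P2) there are $z\in\R^J$ and $\tau\in\R$ with
\begin{equation}\label{EqSep}
\gamma\cdot z>c\tau\qquad\text{and}\qquad\gamma'\cdot z\leq c'\tau\ \text{ for all }(\gamma',c')\in Z.
\end{equation}
Since $(0,1)\in Z$, we have $\tau\geq0$. The values of the arguments $\eps_jf_j$ at a state of $M$, together with $\tau=1$, also satisfy the second condition. By adding a small multiple of this solution and rescaling, we may assume $\tau=1$. Put $u_j=\eps_jz_j$. Then \eqref{EqSep} gives:
\begin{quote}
$(*)$ if the premise of a weighting holds in $M$, then its conclusion holds with the number $u_j$ in place of $\Box_af_j$.
\end{quote}
With $\Omega\subseteq\Rp^{K_a}$ as in Section~\ref{Preliminaries}, define for $h\in\R^W$
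\[
N(h)=\inf\Bigl\{d+\sum_{k\in K_a}\rho_ku_k\ :\ \rho\in\Omega,\ d\in\Delta_a,\ h\leq d+\sum_{k\in K_a}\rho_k\sem{f_k}\Bigr\}.
\]
Let $\|h\|=\max_w|h(w)|$. The pair $(\rho,d)=(0,\|h\|)$ shows $N(h)\leq\|h\|$. For any pair in the infimum we have $-\sum_k\rho_k\sem{f_k}\leq d+\|h\|$. Hence $-\sum_k\rho_ku_k\leq d+\|h\|$, trivially if $\rho=0$, and otherwise by $(*)$ for a shape without a positive atom. So $N(h)\geq-\|h\|$. Thus $N$ is finite and $N(0)=0$.

Clearly $N$ is monotone. The last part of $(B)$ holds because $\Delta_a$ is closed under addition. For $\hmg$ and $\sbl$, both $\Omega$ and $\Delta_a$ are closed under positive scalars, which gives $(H)$. For $\cvx$ and $\sbl$, both are convex, which gives $(C)$. So $N$ has the type of $a$.

For $k\in K_a$, the $k$-th unit vector with $d=0$ gives $N(\sem{f_k})\leq u_k$. For $j\in P_a$, each inequality $\sem{f_j}\leq d+\sum_k\rho_k\sem{f_k}$ in the infimum is the premise of a weighting with weight $1$ on $j$. So $N(\sem{f_j})\geq u_j$ by $(*)$. Altogether $\sum_j\gamma_j\eps_jN(\sem{f_j})\geq\gamma\cdot z>c$, contrary to the hypothesis.
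\end{proof}

\begin{definition}\label{DefCert}
Let $\Gamma=(\phi_1,\dots,\phi_n)$, $\lambda\in\Rp^n$ and $c\in\R$, and let $S_i$ and $T_i$ be the index sets for $\phi_i$ from Lemma~\ref{NormalForm}. A \emph{certificate} for $(\Gamma,\lambda,c)$ is defined by recursion on the greatest depth in $\Gamma$. It supplies, separately for each $s\in S_1\times\dots\times S_n$,
\begin{itemize}
\item numbers $\kappa_{i,t}\geq0$, for $t\in T_i$, with $\sum_t\kappa_{i,t}=\lambda_i$,
\item for each shape $\sigma$, a weighting $(\gamma^\sigma,d^\sigma)$ and a certificate for $(\Gamma_\sigma,\gamma^\sigma,d^\sigma)$, where $\Gamma_\sigma=(\eps_jf_j)_{j\in\sigma}$.
\end{itemize}
Collect the coefficients of the atoms and write
\begin{equation}\label{EqForm}
\textstyle\sum_{i,t}\kappa_{i,t}\,\phi_i[s_i,t]=e+\sum_j\gamma_jA_j.
\end{equation}
The data must satisfy:
\begin{description}
\item[$(a)$] the atoms that are variables cancel, that is, $\sum\gamma_j\eps_j=0$ for each $x$, the sum being over the occurrences $j$ of $x$ among the atoms,
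\item[$(b)$] $\gamma_j=\sum_\sigma\gamma^\sigma_j$ for each boxed atom $j$,
\item[$(c)$] $e+\sum_\sigma d^\sigma\leq c$.
\end{description}
\end{definition}

For fixed $\Gamma$, the conditions at all levels of the recursion form one finite system of linear equations and inequalities over $\F$. Its unknowns are $\lambda$, $c$ and the numbers in the certificate.

\begin{theorem}\label{CertThm}
We have $\models\sum_i\lambda_i\phi_i\leq c$ iff $(\Gamma,\lambda,c)$ has a certificate. If this holds and $\lambda$ and $c$ are over $\F$, then there is a certificate over $\F$, and $\vdash\sum_i\lambda_i\phi_i\leq c$.
\end{theorem}
\begin{proof}
Both directions are by induction on depth. First take a certificate over $\F$ and fix $s$. By the induction hypothesis and Lemma~\ref{RuleSound}, the conclusions of all the weightings hold in every $\LL$-algebra. So by $(a)$, $(b)$ and $(c)$,
\[
\vdash\ \sum_i\lambda_i\phi_i^{s_i}\ \leq\ e+\sum_j\gamma_jA_j\ =\ e+\sum_\sigma\sum_{j\in\sigma}\gamma^\sigma_jA_j\ \leq\ c.
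\]
The join of the left-hand sides over all $s$ is $\sum_i\lambda_i\phi_i$, so $\vdash\sum_i\lambda_i\phi_i\leq c$. The case $\F=\R$ shows that any real certificate implies validity.

Conversely, let the inequality be valid and fix $s$. At every state of every model, the minimum of $\sum_i\lambda_i\phi_i[s_i,t_i]$ over $(t_1,\dots,t_n)$ is at most $c$. These expressions are affine in the values of the atoms. By Lemma~\ref{Mixing}$(ii)$ and (P3), one convex combination of them is at most $c$ everywhere. Let $\kappa_{i,t}$ be $\lambda_i$ times the total coefficient, in this combination, of the tuples with $t_i=t$. Then the expression \eqref{EqForm} is at most $c$ at all states.

By Lemma~\ref{Mixing}$(i)$, the values of the variables can be changed freely while those of the boxed atoms stay fixed. This forces $(a)$. For each label $a$ of a boxed atom, let $c_a$ be the supremum of $\sum_{j\in P_a\cup K_a}\gamma_j\eps_jN(\sem{f_j})$ over all models and all $N$ of the type of $a$. Using a disjoint union and Lemma~\ref{Mixing}$(i)$, any values of these sums for the different labels can be realized at one state. Hence each $c_a$ is finite and $e+\sum_ac_a\leq c$. Lemma~\ref{OneStep}, applied to each $a$ with the bound $c_a$, gives weightings that satisfy $(b)$ and $(c)$. Their premises are valid and of smaller depth, so they have certificates.

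Finally, if $\lambda$ and $c$ are over $\F$, the certificates for $(\Gamma,\lambda,c)$ form a nonempty polyhedron over $\F$. By (P1) it has a point with entries in $\F$.
\end{proof}

Projecting the linear system gives the following.

\begin{corollary}\label{Polyhedral}
For every list $\Gamma$, the set of all $(\lambda,c)\in\Rp^n\times\R$ with $\models\sum_i\lambda_i\phi_i\leq c$ is a polyhedron over $\F$.
\end{corollary}

\section{Two Forms of Lyndon Interpolation}\label{Positive}

We now prove LIP for all basic logics, and ULIP for those with only the kinds $\mon$ and $\hmg$. The propositional part is common to both proofs, so we do it first. By Theorem~\ref{CertThm}, we need no longer distinguish $\vdash$ from $\models$.

Take a certificate over $\F$ for $(\Gamma,\lambda,c)$, and divide $\Gamma$ into a left list $\Gamma^l$ and a right list $\Gamma^r$. The atoms are divided accordingly. The \emph{common signature} is $\sig(\Gamma^l)\cap\overline{\sig(\Gamma^r)}$, where the signature of a list is the union over its members. Fix a tuple $s=(s',s'')$, with left part $s'$ and right part $s''$. Let $B^l_{s'}$ and $B^r_{s''}$ be the left and right parts of $\sum_i\lambda_i\phi_i^{s_i}$. For each shape $\sigma$, let $Q^l_\sigma$ and $Q^r_\sigma$ be the left and right parts of $\sum_{j\in\sigma}\gamma^\sigma_jA_j$, for the weighting that belongs to $s$.

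\begin{definition}
A formula $\theta_\sigma$ \emph{splits} $\sigma$ if $\models Q^l_\sigma\leq\theta_\sigma$ and $\models\theta_\sigma+Q^r_\sigma\leq d^\sigma$. The shape is \emph{mixed} if both of its sides contain an atom of nonzero weight.
\end{definition}

A shape that is not mixed is split by a constant: by $d^\sigma$ if the right weights vanish, and by $0$ if the left weights vanish.

\begin{lemma}\label{Assembly}
There are a constant $e^l$ and a linear combination $X$ of variables, in the common signature, with the following property. If each shape $\sigma$ is split by $\theta_\sigma$, then $\theta_s=e^l+X+\sum_\sigma\theta_\sigma$ satisfies
\[
\models B^l_{s'}\leq\theta_s\qquad\text{and}\qquad\models\theta_s+B^r_{s''}\leq c.
\]
\end{lemma}
\begin{proof}
By $(a)$ and $(b)$, the left and right parts of \eqref{EqForm} have the forms
\[
\textstyle e^l+X+\sum_\sigma Q^l_\sigma\qquad\text{and}\qquad e^r-X+\sum_\sigma Q^r_\sigma,
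\]
where $e^l+e^r=e$ and $X=\sum_xb_xx$, with the zero terms omitted. If $b_x>0$, then $x$ is a positive atom on the left and a negative atom on the right, so $x^+$ is in the common signature. Similarly $x^-$ is in it if $b_x<0$. The two displayed expressions are upper bounds of $B^l_{s'}$ and $B^r_{s''}$, respectively. Now use the splitting inequalities and $(c)$.
\end{proof}

\subsection{Lyndon Interpolation}

\begin{theorem}\label{MainLIP}
Every basic logic, in particular Riesz modal logic, has LIP and hence CIP. For $\F=\Q$, an interpolant for a valid inequality of size $m$ can be computed in time $2^{O(m^2)}$.
\end{theorem}
\begin{proof}
Take a certificate over $\F$ and a division as above, and let $\Phi^l$ and $\Phi^r$ be the two parts of $\sum_i\lambda_i\phi_i$. By recursion on depth we construct a formula $\theta$ in the common signature with
\begin{equation}\label{EqGoal}
\models\Phi^l\leq\theta\qquad\text{and}\qquad\models\theta+\Phi^r\leq c.
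\end{equation}
By Theorem~\ref{CertThm}, LIP is the case $\Gamma^l=(\phi)$, $\Gamma^r=(-\psi)$, $\lambda=(1,1)$, $c=0$.

Fix $s$ and a mixed shape $\sigma$. Its label $a$ occurs on both sides. Write its premise as $F^l+F^r\leq d^\sigma$, according to the division of the atoms. The recursion, applied to the certificate for this premise, gives a formula $\chi$ with
\begin{equation}\label{EqChi}
\models F^l\leq\chi\qquad\text{and}\qquad\models\chi+F^r\leq d^\sigma.
\end{equation}
It is in the common signature of $\Gamma_\sigma$, which is contained in that of $\Gamma$. There are three cases.

\emph{Case 1: the kind of $a$ is $\lin$.} Apply the modal rule to $F^l-\chi\leq0$ and to $\chi+F^r\leq d^\sigma$. This shows that $\theta_\sigma=\Box_a\chi$ splits $\sigma$.

\emph{Case 2: the kind is not $\lin$, and all right atoms of $\sigma$ are negative.} Let $b>0$ be their total weight, let $g=\frac1b\chi$, and put $\theta_\sigma=b\Box_ag$. We can write \eqref{EqChi} as
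\[
F^l-bg\leq0\qquad\text{and}\qquad bg+F^r\leq d^\sigma.
\]
Both are premises of the modal rule. The first has the same positive term as $\sigma$, if there is one, the same total negative weight, and no more negative terms. The second has one positive term, of weight $b$, and negative terms from $\sigma$ of total weight $b$. The two conclusions say that $\theta_\sigma$ splits $\sigma$.

\emph{Case 3: the kind is not $\lin$, and $\sigma$ has a positive atom on the right.} This is its only positive atom, so all left atoms are negative. Let $b>0$ be their total weight, let $g=-\frac1b\chi$, and put $\theta_\sigma=-b\Box_ag$. Now \eqref{EqChi} reads
\[
bg+F^l\leq0\qquad\text{and}\qquad F^r-bg\leq d^\sigma.
\]
These are premises of the rule for the reasons given in Case 2, with the sides exchanged. Again the conclusions say that $\theta_\sigma$ splits $\sigma$.

In each case $\sig(\theta_\sigma)=\sig(\chi)\cup\{a\}$. So Lemma~\ref{Assembly} gives formulas $\theta_s$ in the common signature. Put
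\[
\theta=\bigsqcup_{s'}\bigsqcap_{s''}\theta_{(s',s'')}.
\]
Since $\Phi^l=\bigsqcup_{s'}B^l_{s'}$ and $\Phi^r=\bigsqcup_{s''}B^r_{s''}$, we obtain \eqref{EqGoal}.

For the time bound, note that every list met in the recursion consists of pairwise disjoint subformula occurrences of $\phi$ and $\psi$, possibly negated. It therefore has at most $2^m$ tuples $s$ and, for each of them, at most $m2^m$ numbers $\kappa_{i,t}$ and at most $m^2$ shapes. The recursion has at most $m$ levels. Hence the whole linear system has size $2^{O(m^2)}$, and by (P4) a certificate is found in time $2^{O(m^2)}$. The construction uses each $\chi$ once, and its scalars are linear combinations of the numbers in the certificate, or reciprocals of these. So $\theta$ can be written out within the same bound.
\end{proof}

We draw three consequences. Call $\phi$ \emph{monotone in $x$} if increasing $\sem{x}$ pointwise never decreases $\sem{\phi}$.

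\begin{corollary}
In a basic logic, a formula $\phi$ that is monotone in $x$ is equivalent to a formula $\theta$ with $\sig(\theta)\subseteq\sig(\phi)\setminus\{x^-\}$.
\end{corollary}
\begin{proof}
Let $\phi(u,v)$ result from substituting $u$ for the positive and $v$ for the negative occurrences of $x$. Its value decreases with $v$. So, for a fresh variable $y$,
\[
\models\phi(x\sqcap y,y)\leq\phi(x\sqcap y,x\sqcap y)\leq\phi(x,x)=\phi.
\]
A Lyndon interpolant $\theta$ between the outer formulas contains no $y$ and no negative occurrence of $x$. Substituting $x$ for $y$ gives $\models\phi\leq\theta\leq\phi$.
\end{proof}

For the second consequence let $\F=\Q$ and let all labels have kind $\lin$. \emph{{\L}ukasiewicz formulas} are built from variables and $1$ by $\sqcup$, $\sqcap$, the boxes, scalars in $[0,1]$, and
\[
\neg\phi=1-\phi,\qquad\phi\oplus\psi=(\phi+\psi)\sqcap1.
\]
They are evaluated in \emph{bounded} models, those in which all variables take values in $[0,1]$.

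\begin{corollary}
Every inequality between {\L}ukasiewicz formulas that holds in all bounded models has, over those models, a Lyndon interpolant that is a {\L}ukasiewicz formula.
\end{corollary}
\begin{proof}
Replace each variable $x$ by $\widehat x$ and apply Theorem~\ref{MainLIP}. In bounded models the resulting $\theta$ is an interpolant for the original inequality, and so is $\widehat\theta$. It remains to express $\widehat\theta$ without enlarging the signature.

First, the truncation of $b+\sum_ic_i\chi_i$, for {\L}ukasiewicz formulas $\chi_i$, can be so expressed. Using $\neg$ and changing $b$, we may assume that all $c_i\geq0$. Choose a positive integer $n\geq|b|+\sum_ic_i$, and let $v$ be the $\oplus$-sum of the $\frac{c_i}n\chi_i$. Let $v'=v\oplus\frac bn$ if $b\geq0$, and $v'=\neg(\neg v\oplus\frac{|b|}n)$ otherwise. The $\oplus$-sum of $n$ copies of $v'$ is as required.

Next, every formula $\theta$ equals $n(2\chi-1)$ in bounded models, for some positive integer $n$ and some {\L}ukasiewicz formula $\chi$ with $\sig(\chi)\subseteq\sig(\theta)$. This is proved by induction on $\theta$. The first observation handles variables, $1$, sums and scalars, by taking $n$ so large that $\frac12+\frac1{2n}\theta$ has values in $[0,1]$. It also allows us to increase $n$, and a common $n$ handles $\sqcup$ and $\sqcap$. For boxes, apply it to $\Box_a\theta=2n\Box_a\chi-n\Box_a1$. A final application of the first observation expresses $\widehat\theta$.
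\end{proof}

The third consequence follows the usual passage from interpolation to amalgamation, for which see \cite{Metcalfe}. No Archimedean assumption is involved.

\begin{corollary}
Modal Riesz spaces have superamalgamation. That is, let $\mathbf A$ be a common subalgebra of $\mathbf B$ and $\mathbf C$ with $B\cap C=A$. Then $\mathbf B$ and $\mathbf C$ have embeddings into a modal Riesz space that agree on $\mathbf A$, and such that between any two comparable elements $b\in B$ and $c\in C$ lies an element of $A$.
\end{corollary}
\begin{proof}
Let $\mathbf F$ be the free modal Riesz space on variables $x_b$, for $b\in B\cup C$. Let $I_B$ consist of the formulas $t$ in the variables for $B$ such that $\vdash t\geq0$ and $t$ evaluates to $0$ in $\mathbf B$. Define $I_C$ likewise. Both sets are closed under sums, nonnegative scalars and $\Box$. Let
\[
I=\{u\in F:\ |u|\leq t+t'\text{ for some }t\in I_B,\ t'\in I_C\}.
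\]
This is a Riesz ideal, and it is closed under $\Box$ because $|\Box u|\leq\Box|u|$. So $\mathbf F/I$ is a modal Riesz space. If a formula $u$ evaluates to $0$ in $\mathbf B$, then $|u|\in I_B$. Hence $b\mapsto x_b$ is a homomorphism $\mathbf B\to\mathbf F/I$. The same holds for $\mathbf C$, and the two maps agree on $\mathbf A$.

Let $u$ and $v$ be formulas in the variables for $B$ and $C$, respectively, with $u\leq v$ in $\mathbf F/I$. Then $\vdash u-t\leq v+t'$ for some $t\in I_B$ and $t'\in I_C$. An interpolant contains only variables for $A$, and by Theorem~\ref{CertThm} its two inequalities hold in $\mathbf B$ and $\mathbf C$. So its value $a\in A$ satisfies $u^{\mathbf B}\leq a\leq v^{\mathbf C}$. The case $u=x_b$, $v=x_c$ gives the element between $b$ and $c$. The case $u=|x_b|$, $v=0$ shows that the map on $\mathbf B$ has trivial kernel. The rest follows by symmetry.
\end{proof}

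\subsection{Uniform Lyndon Interpolation}

For the kinds $\mon$ and $\hmg$, a mixed shape contains just one left atom. We can therefore split it using a formula that depends on that atom alone.

\begin{theorem}\label{MainULIP}
A basic logic in which every label has kind $\mon$ or $\hmg$ has ULIP and hence UIP.
\end{theorem}
\begin{proof}
Fix $\Sigma$, and call an upper bound that is a $\Sigma$-formula a \emph{$\Sigma$-bound}. We show by induction on depth that every $\phi$ with a $\Sigma$-bound has a least one, $\exists\phi$. This suffices: a Lyndon interpolant between $\phi$ and $\exists\phi$ is again a least $\Sigma$-bound, and its signature is contained in $\Sigma\cap\sig(\phi)$.

Let $j$ be a boxed atom of $\phi$ whose label $a$ is in $\Sigma$ and whose argument has a $\Sigma$-bound. Using the induction hypothesis, put
\[
A_j^*=\eps_j\Box_a\bigl(\eps_j\,\exists(\eps_jf_j)\bigr).
\]
This is a $\Sigma$-formula, and $\models A_j\leq A_j^*$ by monotonicity. Let $G_1,\dots,G_n$ list these formulas, together with the formulas $x$ and $-x$ whose signature is contained in $\Sigma\cap\sig(\phi)$. For $\pi=(\pi_0,\dots,\pi_n)\in\R\times\Rp^n$, write $\langle\pi\rangle$ for $\pi_0+\sum_{i\geq1}\pi_iG_i$. For each disjunct $\phi^{s'}$ of the normal form of $\phi$, let
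\[
\Pi_{s'}=\{\pi\in\R\times\Rp^n:\ \models\phi^{s'}\leq\langle\pi\rangle\}.
\]
By Corollary~\ref{Polyhedral} for the list $(\phi^{s'},-G_1,\dots,-G_n)$, this is a polyhedron over $\F$.

\emph{Claim.} Let $\psi$ be a $\Sigma$-bound of $\phi$. For every $s'$ and every disjunct $(-\psi)^{s''}$ of $-\psi$, there is a $\pi\in\Pi_{s'}$ with $\models\langle\pi\rangle+(-\psi)^{s''}\leq0$.

Take a certificate over $\F$ for $((\phi,-\psi),(1,1),0)$, with $\phi$ on the left, and consider $s=(s',s'')$. A mixed shape consists of an atom $j$ of $\phi$ and an atom $k$ of $-\psi$, with weights $\alpha,\beta>0$. Its label is in $\Sigma$, and its premise is
\[
\alpha\eps_jf_j+\beta\eps_kf_k\leq d^\sigma.
\]
Since $-\eps_kf_k$ is a $\Sigma$-formula, $\frac1\alpha(d^\sigma-\beta\eps_kf_k)$ is a $\Sigma$-bound of $\eps_jf_j$. So $\exists(\eps_jf_j)$ is defined, and the premise stays valid when it replaces $\eps_jf_j$. The modal rule, with the same weights, gives $\models\alpha A_j^*+\beta A_k\leq d^\sigma$. Thus $\alpha A_j^*$ splits the shape. The other shapes are split by constants. The formula $\theta_s$ of Lemma~\ref{Assembly} then has the form $\langle\pi\rangle$, which proves the claim.

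Now assume that $\phi$ has a $\Sigma$-bound. By the claim each $\Pi_{s'}$ is nonempty. Write it as $\operatorname{conv}(E_{s'})+\operatorname{cone}(Y_{s'})$ according to (P1), and put
\[
\eta_{s'}=\bigsqcap_{\pi\in E_{s'}}\langle\pi\rangle,\qquad\exists\phi=\bigsqcup_{s'}\eta_{s'}.
\]
This is a $\Sigma$-bound of $\phi$. For $\pi\in E_{s'}$ and $y\in Y_{s'}$ we have $\models\phi^{s'}\leq\langle\pi\rangle+t\langle y\rangle$ for all $t\geq0$, and hence $\models\langle y\rangle\geq0$. It follows that $\models\eta_{s'}\leq\langle\pi\rangle$ for every $\pi\in\Pi_{s'}$. For any $\Sigma$-bound $\psi$, the claim now gives $\models\eta_{s'}+(-\psi)^{s''}\leq0$ for all $s'$ and $s''$. Taking joins, we get $\models\exists\phi\leq\psi$.
\end{proof}

\section{Negative Results}\label{Negative}

This section marks the limits of the two theorems. First we show that the restriction on the kinds in Theorem~\ref{MainULIP} is necessary. Then we show that CIP fails for two natural classes of models that are not closed under mixing. Last, we prove that the exponential in Theorem~\ref{MainLIP} cannot be removed. Throughout, $\Box$ is one fixed modality, and in the models that we construct all labels are interpreted alike.

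The first two counterexamples come from the mean absolute deviation from the median, which can be described both as a maximum and as a minimum. Put $\tilde r=2\widehat r-1$ and, for $c\in[0,1]$,
\[
\phi_0=2\,\Box\bigl(\tfrac12(|\widehat x+\tilde r|-1)\bigr)-\bigl(\Box\tilde r\sqcup\Box(-\tilde r)\bigr),\qquad\psi_c=\Box|\widehat x-c|.
\]

\begin{lemma}\label{Median}
If the functionals for $\Box$ are monotone and convex, then $\phi_0\leq\psi_c$ holds for every real $c\in[0,1]$.
\end{lemma}
\begin{proof}
For $z\in[-1,1]$ we have $|c+z|\leq1+cz$, since $(1-c)(1-z)$ and $(1+c)(1+z)$ are nonnegative. By the triangle inequality, $|y+z|-1\leq|y-c|+cz$ for all $y$. Hence, at every state,
\[
\tfrac12(|\widehat x+\tilde r|-1)\ \leq\ \tfrac12|\widehat x-c|+\tfrac{1+c}4\,\tilde r+\tfrac{1-c}4\,(-\tilde r).
\]
The right-hand side is a convex combination. Apply $\Box$, multiply by $2$, and bound both $\Box\tilde r$ and $\Box(-\tilde r)$ by their maximum.
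\end{proof}

Let $\mu$ be a probability distribution on a finite set $W\subseteq[0,1]$ that contains $0$. Let $M(\mu)$ be the model on $W$ in which every functional is expectation under $\mu$, $\sem{x}(w)=w$, and all other variables are $0$. Let $\mu_0$ give mass $\frac12$ to each of $0$ and $1$. For $0<k<l<1$, with midpoint $m$, and $0<\delta<1$, define distributions on $\{0,k,m,l,1\}$ by
\[
\mu_1=(1-\delta)\mu_0+\delta[m],\qquad\mu_2=(1-\delta)\mu_0+\tfrac\delta2[k]+\tfrac\delta2[l],
\]
where $[y]$ is the point mass at $y$.

\begin{lemma}\label{Blind}
For every formula $\theta$ there are rational $k$, $l$ and $\delta$ such that $\theta$ has the same value at the state $0$ of $M(\mu_1)$ and of $M(\mu_2)$.
\end{lemma}
\begin{proof}
List the boxed subformulas of $\theta$ so that each comes after its own boxed subformulas. In $M(\mu)$ the $i$-th of them has a constant value $z_i(\mu)$, and the value of $\theta$ at $0$ depends only on the vector $z(\mu)$. Moreover,
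\[
\textstyle z_i(\mu)=\sum_y\mu(y)\,h_i(y,z(\mu)),
\]
where $h_i(y,z)$ is independent of $\mu$ and involves only $y$ and $z_1,\dots,z_{i-1}$. By Lemma~\ref{NormalForm}, each $h_i$ is a maximum of minima of finitely many affine functions of $(y,z)$.

Consider those differences of two such affine functions in which $y$ has a nonzero coefficient. For $z=z(\mu_0)$, each vanishes at exactly one $y$. Choose rational $0<k<l<1$ such that $[k,l]$ avoids these finitely many points. For all $z$ in some neighbourhood $U$ of $z(\mu_0)$, none of these differences vanishes on $[k,l]$. The remaining differences do not depend on $y$. So for $z\in U$ the affine functions keep their order throughout $[k,l]$, and each $h_i(\cdot,z)$ is affine there.

By continuity and induction on $i$, $z_i(\mu_1)$ tends to $z_i(\mu_0)$ as $\delta$ tends to $0$. Choose a rational $\delta$ with $z(\mu_1)\in U$. If $z(\mu_1)$ and $z(\mu_2)$ agree below $i$, then $h_i(\cdot,z(\mu_1))$ and $h_i(\cdot,z(\mu_2))$ are the same function. It is affine on $[k,l]$, so it has the same expectation under $\mu_1$ and $\mu_2$. By induction, $z(\mu_1)=z(\mu_2)$.
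\end{proof}

We record two values. In $M(\mu_2)$, change $r$ to $1$ at the states $l$ and $1$. Then $\tilde r$ has expectation $0$, and $|\widehat x+\tilde r|-1$ has the values $0,-k,l,1$ at the states $0,k,l,1$. Therefore
\begin{equation}\label{EqValues}
\psi_m=\tfrac{1-\delta}2\ \text{ in }M(\mu_1),\qquad\phi_0=\tfrac{1-\delta}2+\tfrac{\delta(l-k)}2\ \text{ in the changed }M(\mu_2).
\end{equation}

\begin{theorem}\label{NoUIP}
A basic logic with a label of kind $\cvx$, $\sbl$ or $\lin$ does not have UIP. Hence, for a basic logic, UIP and ULIP are both equivalent to all labels having kind $\mon$ or $\hmg$.
\end{theorem}
\begin{proof}
Let $\Box$ belong to such a label. By Lemma~\ref{Median}, each $\psi_c$ with $c$ rational is an $r$-free upper bound of $\phi_0$. Suppose that $\theta$ is a least one, and choose $k$, $l$ and $\delta$ by Lemma~\ref{Blind}. The models in \eqref{EqValues} belong to every basic logic, and changing $r$ does not affect $\theta$. From $\models\phi_0\leq\theta\leq\psi_m$ we get that $\theta$ is strictly greater in $M(\mu_2)$ than in $M(\mu_1)$, a contradiction. The second statement follows with Theorem~\ref{MainULIP}.
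\end{proof}

Call a model with one label \emph{introspective} if each $N_w$ is expectation under a probability distribution, and $N_v=N_w$ whenever that distribution gives $v$ positive mass. This is the condition, familiar from Harsanyi type spaces, that an agent is certain of her own beliefs.

\begin{theorem}
The logic of introspective models does not have CIP.
\end{theorem}
\begin{proof}
Let $\psi=\Box|\widehat x-\Box\widehat p\,|$. At a state $w$, let $c\in[0,1]$ be the value of $\Box\widehat p$. By introspection, $\Box\widehat p$ has value $c$ at all states of positive mass, so $\psi$ and $\psi_c$ agree at $w$. By Lemma~\ref{Median}, $\models\phi_0\leq\psi$. An interpolant $\theta$ would contain only the variable $x$. Choose $k$, $l$ and $\delta$ for it by Lemma~\ref{Blind}. The models $M(\mu)$ are introspective, and if $p$ is given the constant value $m$, then $\psi$ agrees with $\psi_m$. So \eqref{EqValues} gives the same contradiction as before.
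\end{proof}

A \emph{Kripke model} has one label, and each $N_w$ is the maximum over a nonempty set of successors. These functionals are sublinear. Up to duality, this is the modality of \cite{DMS}, here in a language with scalars and the constant $1$.

\begin{theorem}
The logic of Kripke models does not have CIP.
\end{theorem}
\begin{proof}
The formula $\xi=\frac12(\Box x-\Box(-x))$ gives the midpoint of the range of $x$ on the successors. Put
\[
D(p)=-\Box(-|x-p|),\qquad E(p)=(\Box p-\xi)\sqcup(\xi+\Box(-p)).
\]
Fix a state, let $c$ be the value of $\xi$ there, and let $v$ range over its successors. Then $D(p)$ has value $\min_v|\sem x(v)-\sem p(v)|$ and $E(p)$ has value $\max_v|\sem p(v)-c|$. So $D(p)$ differs from $\min_v|\sem x(v)-c|$ by at most $E(p)$. It follows that
\[
\models D(p)-E(p)\leq D(q)+E(q).
\]
Suppose that $\theta$ is an interpolant. For a finite nonempty $Y\subseteq\R$, consider a root at which $x$ is $0$, with one successor for each $y\in Y$. At that successor $x$ has value $y$, and its only successor is itself. At the root, a boxed subformula of $\theta$ has value $\max_{y\in Y}h(y)$, for a piecewise affine $h$ that does not depend on $Y$. Choose $k<l$, with midpoint $m$, such that all these finitely many functions are affine on $[k,l]$. Then $\theta$ has the same value at the root for $Y=\{k,l\}$ and for $Y=\{k,m,l\}$. Now give $p$ and $q$ the constant value $m$. The first model yields $\theta\geq\frac{l-k}2$ and the second yields $\theta\leq0$, a contradiction.
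\end{proof}

The final example expresses the probability that the next state has the same valuation as the present one.

\begin{theorem}
In a basic logic with a label of kind $\lin$, there are valid inequalities of size $O(n)$ all of whose Craig interpolants have at least $2^n-1$ distinct boxed subformulas.
\end{theorem}
\begin{proof}
For a tuple $\bar p=(p_1,\dots,p_n)$, put $G(\bar p)=(1-\sum_i\widehat{p_i})\sqcup0$ and
\[
E(\bar p)=\sum_{i=1}^n\Bigl[\bigl(\Box|\widehat{p_i}-\widehat{x_i}|\sqcap(2-2\widehat{x_i})\bigr)\sqcup\bigl(\Box|\widehat{p_i}-(1-\widehat{x_i})|\sqcap2\widehat{x_i}\bigr)\Bigr].
\]
Fix a state $w$. Let $g_i$ be the formula $1-\widehat{x_i}$ if $\widehat{x_i}\geq\frac12$ at $w$, and $\widehat{x_i}$ otherwise. The boxed formulas in $E$ have values in $[0,1]$. So at $w$,
\[
\textstyle E(\bar p)\ \geq\ \sum_i\Box|\widehat{p_i}-g_i|\ \geq\ |\Box G(\bar p)-\Box G(\bar g)|.
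\]
Hence $\models\Box G(\bar p)-E(\bar p)\leq\Box G(\bar q)+E(\bar q)$. Let $\theta$ be an interpolant. Its variables are among the $x_i$.

For $z\in\{0,1\}^n$ and a probability distribution $\mu$ on $\{0,1\}^n$, consider the following model. For each $v\in\{0,1\}^n$ there is an absorbing state at which $\bar x$ has value $v$. There is also a root, with distribution $\mu$, at which $\bar x$ has value $z$. Take the $g_i$ for the root, and interpret both $p_i$ and $q_i$ as $\sem{g_i}$. At the root, both $E$-terms vanish and both sides of the inequality equal $\mu(z)$. So $\theta$ has value $\mu(z)$ there.

The value of each boxed subformula of $\theta$ at the root is a linear function of $\mu$ that does not depend on $z$. If there were fewer than $2^n-1$ such subformulas, two distinct distributions would give them all the same values. Then $\theta$ would have the same value for both distributions and every $z$, which is impossible.
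\end{proof}

\end{document}
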